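\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\T{{\mathbb T}}
\def\cH{{\mathcal H}}
\def\tr{{\rm Trace}}
\def\re{{\rm Re}}
\def\im{{\rm Im}}
\def\lap{\triangle}
\def\pert{\triangle'}
\def\ve{\varepsilon}

\title[Gauss-Bonnet for the noncommutative two torus]{An elementary proof of the Gauss-Bonnet theorem for the noncommutative two torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Connes and
Tretkoff that the Weyl factor has no effect on the value $\zeta(0)$
of the zeta function of the Laplacian on the noncommutative two
torus. The proof covers every translation invariant conformal
structure, and it includes the meromorphic continuation of $\zeta$.
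It rests on a geometric series, the Poisson summation formula and
Taylor's formula. It needs no pseudo-differential calculus, no heat
expansion for the curved metric and no variation of the metric.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{intro}

The Gauss-Bonnet theorem for the noncommutative two torus
$\T^2_\theta$ concerns a single number, the value $\zeta(0)$ of the
zeta function of the Laplacian of a conformally flat metric. Connes
and Tretkoff \cite{CT} proved it for the square conformal structure,
and Fathizadeh and Khalkhali \cite{FK} for all translation invariant
ones. We know of two methods of proof:
\begin{itemize}
  \item Computation of the symbol of the resolvent \cite{CT}, \cite{FK}
  \item Variation of the Weyl factor \cite[Theorem 2.2]{CM}
\end{itemize}
The first expresses $\zeta(0)+1$ through a function of the modular
operator, and the theorem follows from a symmetry of that function.
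The second, due to Connes and Moscovici and modelled on the conformal
index of Branson and {\O}rsted \cite{BO}, is to our knowledge the
simplest so far. Its variational step is brief. It takes as input,
however, the small time expansion of the heat trace with an element
of the algebra inserted, together with its termwise differentiability
in the time and in the metric. This input comes from the
pseudo-differential calculus of \cite{C}, used with a spectral
parameter (see \cite{HLP}, \cite{LP} for detailed accounts). Heat
expansions can also be obtained without that calculus, from Duhamel's
formula \cite{IM} or from an iterated resolvent identity \cite{SZ},
by arguments of some length.

We prove the theorem without any such input.

\begin{thm}\label{thmintro}
-- Fix a translation invariant conformal structure on $\T^2_\theta$
and a Weyl factor $k$, that is, a positive invertible element of
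$C^\infty(\T^2_\theta)$. The zeta function of the corresponding
Laplacian continues holomorphically to $\C\setminus\{1\}$, and
$\zeta(0)=-1$ whatever the choice of $k$.
\end{thm}

The Laplacian in question is equivalent to $k\lap k$, where $\lap$ is
the flat one. Two observations carry the proof:
\begin{itemize}
  \item Once $k$ is multiplied by a suitable constant, $1-k^{-2}$ has
  norm less than one. The resolvent of $k\lap k$ is then a
  \emph{convergent} geometric series in the flat resolvent.
  \item The operator $\lambda(\lap+\lambda)^{-1}$ is an average of
  translations, of size about $\lambda^{-1/2}$, against a probability
  measure.
\end{itemize}
By the first, $\zeta(s)$ is an explicit flat term plus $s\sin\pi s$
times the Mellin transform of the logarithm of a Fredholm determinant.
By the second, this logarithm has an expansion in powers of $\lambda$,
so that its Mellin transform has only simple poles. Since
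$s\sin \pi s$ has a double zero at the origin, only the flat term
contributes to $\zeta(0)$. No coefficient of the expansion has to be
computed. Accordingly we obtain the theorem, but not the formulae for
the local curvature given in \cite{CM}.

Several ingredients have precedents. The passage between zeta
functions and the asymptotics of determinants is classical (see
\cite{V}, \cite{HL}), and writing a logarithmic determinant as a sum
over closed paths goes back to Symanzik (see \cite{BFS}). On
noncommutative tori, expansions about the flat Laplacian occur in
\cite{GIV} and, to second order in the metric, in \cite{DS}. Poisson
summation is used in \cite{SZ}, where the idea is attributed to
Connes. Our double zero plays the part of the operator $t\,d/dt$
which removes the constant term in \cite{BO} and \cite{CM}. What we
have not found elsewhere is the use of the two observations above to
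obtain the continuation and the value at the origin together.

\section{Preliminaries}\label{prel}

For a closed Riemannian surface $\Sigma$ the Gauss-Bonnet theorem
takes the spectral form $\zeta(0)+\dim\ker\lap=\chi(\Sigma)/6$, which
gives $\zeta(0)=-1$ for any metric on a torus. We recall the
noncommutative setting of \cite{CT} and \cite{FK}.

\subsection{The noncommutative two torus $\T^2_\theta$} \hfill\medskip

Let $\theta$ be real; its irrationality will play no role. Let
$A_\theta$ be the universal $C^*$-algebra generated by unitaries $U,V$
with $VU=e^{2\pi i\theta}UV$. Its canonical trace $\tau$ satisfies
$\tau(1)=1$ and vanishes on the other monomials $U^{n_1}V^{n_2}$.
These monomials form an orthonormal basis of the completion $\cH_0$ of
$A_\theta$ for the inner product $\langle a,a'\rangle=\tau(a'^*a)$.
Elements of $A_\theta$ act on $\cH_0$ by left multiplication.

\subsection{Conformal structure and flat Laplacian} \hfill\medskip

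A translation invariant conformal structure is given by a number
$\omega\in\C$ with $\im\,\omega>0$; the case treated in \cite{CT} is
$\omega=i$. We label the monomials by the lattice
$\Lambda=\Z+\omega\Z$ of the Euclidean plane $\C=\R^2$, writing
$e_n=U^{n_1}V^{n_2}$ for $n=n_1+\omega n_2$. The derivation
$\partial$ and the flat Laplacian $\lap=\partial^*\partial$ are the
closed diagonal operators on $\cH_0$ given by
\begin{equation*}
\partial e_n=n\,e_n\,,\qquad \lap e_n=|n|^2e_n\,.
\end{equation*}
The translations are the automorphisms
$\alpha_x(e_n)=e^{in\cdot x}e_n$, $x\in\R^2$. The algebra
$A_\theta^\infty=C^\infty(\T^2_\theta)$ consists of those $a$ for
which $x\mapsto\alpha_x(a)$ is smooth in norm. Each $\alpha_x$
extends to a unitary $u_x$ of $\cH_0$, and for $a\in A_\theta$ one has
\begin{equation}\label{diag}
u_x\,a=\alpha_x(a)\,u_x\,,\qquad
\langle a\,u_x e_n,e_n\rangle=e^{in\cdot x}\,\tau(e_n^*ae_n)
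=e^{in\cdot x}\,\tau(a)\,.
\end{equation}

Let $\Lambda^*$ be the lattice of those $\ell\in\R^2$ with
$\ell\cdot\Lambda\subset2\pi\Z$, and let $v=4\pi^2/\im\,\omega$ be its
covolume. We write $\hat f(\xi)=\int f(y)e^{i\xi\cdot y}dy$. The
Poisson formula
\begin{equation}\label{poisson}
\sum_{n\in\Lambda}\hat f(n)=v\sum_{\ell\in\Lambda^*}f(\ell)
\end{equation}
holds if $f$ is continuous and exponentially decaying and the left
side converges absolutely. Indeed, the periodization of $f$ is then
continuous and has an absolutely convergent Fourier series.

For a Gaussian, \eqref{poisson} gives
$\sum_n e^{-t|n|^2}=v/(4\pi t)+O(e^{-c/t})$ as $t\to0$, with $c>0$.
Hence the flat zeta function $Z(s)=\sum_{n\neq0}|n|^{-2s}$ satisfies
\begin{equation*}
\Gamma(s)Z(s)=\frac{v}{4\pi(s-1)}-\frac1s+\text{(an entire function)}\,.
\end{equation*}
Thus $Z(0)=-1$, and the only singularity of $Z$ is a simple pole at
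$s=1$ with residue $\pi/\im\,\omega$.

\subsection{The Laplacian of a rescaled metric} \hfill\medskip

Let $k\in A_\theta^\infty$ be positive and invertible. It defines the
volume form $\varphi(a)=\tau(ak^{-2})$, and the completion
$\cH_\varphi$ of $A_\theta$ for the inner product $\varphi(a'^*a)$.
The norm of $(1,0)$-forms does not depend on $k$ and is that of
$\cH_0$. The Laplacian of the rescaled metric is
$\pert=\partial_\varphi^*\partial_\varphi$, where $\partial_\varphi$
denotes $\partial$ regarded as an operator from $\cH_\varphi$ to
$\cH_0$. The first assertion below is from \cite{CT}; we include its
proof.

\begin{lem}\label{laplem}
-- An anti-unitary map carries $\pert$ to the operator $L=k\lap k$ on
$\cH_0$. The kernel of $L$ has dimension one, its spectrum is
discrete, and its non-zero eigenvalues $\mu_j$ satisfy
$\sum\mu_j^{-\sigma}<\infty$ for all $\sigma>1$.
\end{lem}

\proof Let $k'$ be right multiplication by $k$ on $\cH_0$. The map
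$a\mapsto ak$ is a unitary from $\cH_0$ onto $\cH_\varphi$, under
which $\pert$ becomes $(\partial k')^*(\partial k')=k'\lap k'$. The
anti-unitary $a\mapsto a^*$ exchanges $k'$ and $k$, and it commutes
with $\lap$ because $e_n^*$ is a multiple of $e_{-n}$.

The kernel of $L$ is spanned by $k^{-1}$. One has
$(L+1)^{-1}=k^{-1}(\lap+k^{-2})^{-1}k^{-1}$, and by the resolvent
identity the middle factor is $(\lap+1)^{-1}$ times a bounded
operator. So $(L+1)^{-1}$ lies, like $(\lap+1)^{-1}$, in the Schatten
class of every exponent $\sigma>1$. \endproof

\section{Statement of the theorem}\label{statement}

By Lemma \ref{laplem} the zeta function
$\zeta(s)=\sum_j\mu_j^{-s}$ of $\pert$ is holomorphic for
$\re\,s>1$. The precise form of Theorem \ref{thmintro} is the
following.

\begin{thm}\label{thmmain}
-- For all $\theta$, $\omega$ and $k$ as above, $\zeta$ continues
meromorphically to $\C$. Its only pole is at $s=1$, and is simple with
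residue $\pi\varphi(1)/\im\,\omega$. Moreover $\zeta(0)=-1$.
\end{thm}

Replacing $k$ by $ck$, with $c>0$, multiplies $\zeta(s)$ by $c^{-2s}$
and $\varphi(1)$ by $c^{-2}$. We may therefore assume from now on that
$k\geq1$. Then
\begin{equation*}
b=1-k^{-2}\in A_\theta^\infty
\end{equation*}
has norm $1-\|k\|^{-2}$, and we fix $\rho$ with $\|b\|<\rho<1$.

\subsection{Main technical Lemma} \hfill\medskip

For $\lambda>0$ put
\begin{equation*}
G=(\lap+\lambda)^{-1}\,,\qquad R=\lambda G\,,\qquad X=bR\,.
\end{equation*}
These operators are Hilbert-Schmidt, and depend smoothly on $\lambda$
in the Hilbert-Schmidt norm $\|\cdot\|_2$. Since $\|R\|\leq1$, one has
$\|X\|<\rho$, and for $p\geq2$ the trace norm of $X^p$ is at most
$\rho^p\|R\|_2^2$. We can thus define
\begin{equation}\label{phi}
\Phi(\lambda)=\sum_{p\geq2}\frac1p\,\tr(X^p)\,.
\end{equation}
This is minus the logarithm of the regularized Fredholm determinant
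$\det_2(1-X)$, but only the series will be used.

\begin{lem}\label{main}
-- There are constants $c_0,c_1,\dots$ such that, for every $N$,
\begin{equation}\label{expansion}
\Phi(\lambda)=\sum_{m=0}^Nc_m\,\lambda^{1-m}+O(\lambda^{-N})\,,
\qquad\lambda\to\infty\,.
\end{equation}
\end{lem}

What matters is that \eqref{expansion} has no term in $\log\lambda$.
We first deduce the theorem, and then prove the lemma in
\S\ref{average} and \S\ref{proofmain}.

\subsection{The zeta function in terms of $\Phi$} \hfill\medskip

\begin{lem}\label{mellin}
-- There is a function $\Psi$, which differs from $\Phi$ by an affine
function and is $O(\lambda^2)$ as $\lambda\to0$, such that for
$1<\re\,s<2$
\begin{equation}\label{key}
\zeta(s)=\bigl(1-s\,\tau(b)\bigr)Z(s)-\frac{s\sin\pi s}{\pi}
\int_0^\infty\Psi(\lambda)\,\lambda^{-s-1}d\lambda\,.
\end{equation}
\end{lem}

\proof One has
$L+\lambda=k(\lap+\lambda-\lambda b)k=k(1-X)(\lap+\lambda)k$.
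Inverting, and using $k^{-2}R=R-X$, we get
\begin{equation*}
k^{-1}(L+\lambda)^{-1}k=\lambda^{-1}(R-X)\sum_{p\geq0}X^p
=G-\lambda^{-1}(1-R)\sum_{p\geq1}X^p\,.
\end{equation*}
As $1-R=\lap G$, the term $p=1$ is $\lap GbG$. The remaining terms add
up to
\begin{equation}\label{S}
S:=\lambda^{-1}(1-R)X^2(1-X)^{-1}=G-k^{-1}(L+\lambda)^{-1}k-\lap GbG\,.
\end{equation}

Next, $dX/d\lambda=\lambda^{-1}X(1-R)$, so the $p$-th term of
\eqref{phi} has derivative $\lambda^{-1}\tr((1-R)X^p)$. The series of
these derivatives converges locally uniformly, and so $\Phi'=\tr\,S$.
The first expression in \eqref{S} shows that $S$ is smooth in trace
norm. The second gives
\begin{equation*}
dS/d\lambda=k^{-1}(L+\lambda)^{-2}k-G^2+\lap G^2bG+\lap GbG^2\,,
\end{equation*}
where each term is of trace class. We take traces, using
$\langle be_n,e_n\rangle=\tau(b)$. The contributions $\lambda^{-2}$ of
the kernels of $L$ and $\lap$ cancel, and we are left with
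\begin{equation}\label{second}
\Phi''(\lambda)=\sum_j\frac1{(\mu_j+\lambda)^2}
-\sum_{n\neq0}\frac1{(|n|^2+\lambda)^2}
+\tau(b)\sum_{n\neq0}\frac{2|n|^2}{(|n|^2+\lambda)^3}\,.
\end{equation}

In particular $\Phi''$ is bounded. Hence
$\Psi(\lambda)=\int_0^\lambda(\lambda-t)\Phi''(t)\,dt$ is
$O(\lambda^2)$, and $\Psi''=\Phi''$. For $\mu>0$ and $1<\re\,s<2$,
Euler's beta integral gives
\begin{equation*}
\int_0^\infty\frac{t^{1-s}\,dt}{(\mu+t)^2}=B(s)\,\mu^{-s}\,,\qquad
\int_0^\infty\frac{2\mu\,t^{1-s}\,dt}{(\mu+t)^3}=s\,B(s)\,\mu^{-s}\,,
\end{equation*}
with $B(s)=\Gamma(s)\Gamma(2-s)=\pi(1-s)/\sin\pi s$. By
Lemma \ref{laplem} the three series in \eqref{second} are therefore
absolutely integrable against $t^{1-s}dt$, and Fubini's theorem yields
\begin{align*}
s(s-1)\int_0^\infty\Psi(\lambda)\,\lambda^{-s-1}d\lambda
&=\int_0^\infty\Phi''(t)\,t^{1-s}dt\\
&=B(s)\bigl(\zeta(s)-Z(s)+s\,\tau(b)Z(s)\bigr)\,.
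\end{align*}
Dividing by $B(s)$ gives \eqref{key}. \endproof

\subsection{Proof of Theorem \ref{thmmain}} \hfill\medskip

The function $\Psi$ also satisfies \eqref{expansion}, with other
values of $c_0$ and $c_1$. For $N\geq1$ the integral in \eqref{key}
equals
\begin{equation*}
\int_0^1\Psi(\lambda)\,\frac{d\lambda}{\lambda^{s+1}}
+\sum_{m=0}^N\frac{c_m}{s+m-1}
+\int_1^\infty\Bigl(\Psi(\lambda)-\sum_{m=0}^Nc_m\lambda^{1-m}\Bigr)
\frac{d\lambda}{\lambda^{s+1}}\,,
\end{equation*}
and both integrals here are holomorphic for $-N<\re\,s<2$. So it
continues to $\re\,s<2$ with at most simple poles, all at integers.
The factor $\sin\pi s$ cancels these poles, and the factor $s$ then
makes the last term of \eqref{key} vanish at the origin. Thus
$\zeta(0)=Z(0)=-1$. The only pole of $\zeta$ is that of the first term
of \eqref{key}, and its residue is as stated since
$1-\tau(b)=\varphi(1)$. \qed

\section{The flat resolvent as an average of translations}\label{average}

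Consider the positive even function on $\R^2$
\begin{equation*}
g(x)=\int_0^\infty e^{-t-|x|^2/4t}\,\frac{dt}{4\pi t}\,.
\end{equation*}
Its Fourier transform is
$\hat g(\xi)=\int_0^\infty e^{-t-t|\xi|^2}dt=(1+|\xi|^2)^{-1}$. Hence
$\int g=1$, and $g\in L^2$ by Plancherel's theorem. Put
$\lambda=\ve^{-2}$ with $\ve>0$. Then $Re_n=\hat g(\ve n)e_n$, which
says that, as a strong integral,
\begin{equation}\label{avg}
R=\int_{\R^2}g(x)\,u_{\ve x}\,dx\,.
\end{equation}

We also need the decay of $g$. Since $t+|x|^2/4t\geq|x|$, one has
\begin{equation*}
e^{|x|/2}g(x)\leq\int_0^\infty e^{-t/2-|x|^2/8t}\,\frac{dt}{4\pi t}=g(x/2)\,.
\end{equation*}
By dominated convergence, and because $\rho<1$, we can fix $\eta>0$ so
small that
\begin{equation}\label{weight}
\tilde g(x):=e^{2\eta|x|}g(x)\in L^1\cap L^2\,,\qquad
q:=\rho\,\|\tilde g\|_{L^1}<1\,.
\end{equation}

\section{Proof of the main Lemma}\label{proofmain}

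\subsection{Integrals over polygonal paths} \hfill\medskip

Let $p\geq2$ and $\ve\in\R$. To a polygonal path in $\R^2$ with
vertices $y_0=0$, $y_1,\dots,y_{p-1}$, $y_p=y$ we attach the number
\begin{equation*}
w=\tau\bigl(b\,\alpha_{\ve y_1}(b)\cdots\alpha_{\ve y_{p-1}}(b)\bigr)\,,
\end{equation*}
and we integrate over the paths with a given endpoint:
\begin{equation}\label{Fp}
F_p(\ve,y)=\int w\,\prod_{j=1}^pg(y_j-y_{j-1})\;dy_1\cdots dy_{p-1}\,.
\end{equation}

\begin{lem}\label{bound}
-- The function $F_p$ is continuous in $y$ and smooth in $\ve$. For
each $m\geq0$ there is a constant $C_m$, independent of $p$, $\ve$ and
$y$, such that
\begin{equation}\label{est}
|\partial_\ve^mF_p(\ve,y)|\leq C_m\,p^mq^p\,e^{-\eta|y|}\,.
\end{equation}
\end{lem}

\proof Let $r=\sum|y_j-y_{j-1}|$ be the length of the path, so that
$|y_j|\leq r$ for all $j\leq p$. By Leibniz's rule, $\partial_\ve^mw$
is a sum of at most $p^m$ traces of products of $p$ factors, and in
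each product at most $m$ factors are differentiated. Since $b$ is
smooth and the $\alpha_x$ are isometric, a factor differentiated $d$
times has norm at most a constant times $r^d$. The other factors have
norm less than $\rho$. With constants depending only on $m$, $b$,
$\rho$ and $\eta$, it follows that
\begin{equation*}
|\partial_\ve^mw|\leq C\,p^m\rho^p\,r^m\leq C'p^m\rho^p\,e^{\eta r}
\leq C'p^m\rho^p\,e^{-\eta|y|}\,e^{2\eta r}\,.
\end{equation*}
The factor $e^{2\eta r}$ turns each $g$ in \eqref{Fp} into $\tilde g$,
and the resulting integral is the convolution power
\begin{equation*}
\tilde g^{*p}(y)\leq\|\tilde g\|_{L^2}^2\,\|\tilde g\|_{L^1}^{p-2}\,.
\end{equation*}
This justifies differentiation under the integral sign and, by
\eqref{weight}, proves \eqref{est}.

Finally, $w$ does not involve $y$. So $F_p(\ve,\cdot)$ is the
convolution of $g$ with a function dominated by $g^{*(p-1)}$. A
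convolution of two $L^2$ functions is continuous. \endproof

\subsection{The trace of $X^p$} \hfill\medskip

Let $\lambda=\ve^{-2}$ with $\ve>0$, and insert \eqref{avg} in each
factor of $X^p=(bR)^p$. With $y_j=x_1+\dots+x_j$, the first relation
in \eqref{diag} gives
\begin{equation*}
b\,u_{\ve x_1}\,b\,u_{\ve x_2}\cdots b\,u_{\ve x_p}
=b\,\alpha_{\ve y_1}(b)\cdots\alpha_{\ve y_{p-1}}(b)\,u_{\ve y_p}\,,
\end{equation*}
and the second then gives
\begin{equation*}
\langle X^pe_n,e_n\rangle=\int F_p(\ve,y)\,e^{i\ve n\cdot y}dy=\hat f(n)\,,
\qquad f(y)=\ve^{-2}F_p(\ve,y/\ve)\,.
\end{equation*}
These numbers are absolutely summable, because $X^p$ is of trace
class. By Lemma \ref{bound}, $f$ is continuous and decays
exponentially. So the Poisson formula \eqref{poisson} applies, and
\begin{equation}\label{trace}
\tr(X^p)=v\,\ve^{-2}\sum_{\ell\in\Lambda^*}F_p(\ve,\ell/\ve)\,.
\end{equation}

\subsection{Summation over $p$} \hfill\medskip

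We divide \eqref{trace} by $p$ and sum over $p\geq2$. By \eqref{est}
with $m=0$, the terms with $\ell\neq0$ contribute at most
\begin{equation*}
C_0\,v\,\ve^{-2}\sum_{p\geq2}q^p\sum_{\ell\neq0}e^{-\eta|\ell|/\ve}
=O(e^{-c/\ve})\,,\qquad\ve\to0\,,
\end{equation*}
for some $c>0$. Therefore
\begin{equation*}
\Phi(\ve^{-2})=v\,\ve^{-2}F(\ve)+O(e^{-c/\ve})\,,\qquad
F(\ve)=\sum_{p\geq2}\frac1p\,F_p(\ve,0)\,.
\end{equation*}
Since $q<1$, the estimate \eqref{est} shows that this series and all
its derivatives converge uniformly on $\R$. So $F$ is smooth on the
whole line, the origin included. The substitution $y_j\mapsto-y_j$ in
\eqref{Fp} shows that $F$ is even. Taylor's formula for $F$ at $\ve=0$
now gives \eqref{expansion}, with $c_m=v\,F^{(2m)}(0)/(2m)!$. This
proves Lemma \ref{main}, and with it Theorem \ref{thmmain}. \qed

\end{document}
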